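\documentclass[reqno]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{On weighted Fredholm Pfaffians and Akhiezer-Kac asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

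\begin{abstract}
Akhiezer-Kac asymptotics are established for symplectic and orthogonal derived Fredholm Pfaffians in which the interval is replaced by an arbitrary piecewise Lipschitz weight. The main kernel is of Wiener-Hopf or of Hankel composition type, with only $H^{1/2}$ regularity of the symbol, and the constant is computed explicitly. For smooth critical Wiener-Hopf symbols in the orthogonal class, the expansion is proved for all such weights with values in $[0,1]$, hard gaps included.
\end{abstract}
\maketitle

\section{Introduction}

A Fredholm Pfaffian over an interval is typically a gap probability. With a weight $f$ inserted it becomes the functional $\mathbb{E}\prod_j(1-f(x_j))$, which determines the whole point process. Bothner and Jaconelli \cite[Theorems 3.4 and 4.6]{BJ} found the large interval asymptotics of four families of Pfaffians: symplectic or orthogonal derived, with main kernel of Wiener-Hopf or Hankel composition type. They treat one interval, and an analytic symbol of modulus less than one.

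We extend all four expansions to arbitrary piecewise Lipschitz weights, in particular to any finite union of intervals with independent thinning parameters. Analyticity is replaced by an $H^{1/2}$ condition, which is shown to be necessary in the Wiener-Hopf case. In the orthogonal Wiener-Hopf class we also reach the critical symbols excluded in \cite{BJ}, for every weight with values in $[0,1]$. Two tools are used: the commutation identity $\det(I-AB)=\det(I-BA)$, cf. \cite{D}, and the resolvent identity. At scale $t$, the latter places a column of the resolvent within $o(t^{-1/2})$, in $L^2$, of the solution of a problem with a single jump. This is just enough to integrate that column over intervals of length $t$.

\begin{rem}
Besides \cite{BJ}, the closest work is by FitzGerald, Tribe and Zaboronski \cite[Theorems 1 and 3]{FTZ}. It covers the orthogonal class for kernels built from a probability density, and weights that are constant multiples of the indicator of one interval, the critical multiple included. On one interval the Pfaffians reduce to Wiener-Hopf plus Hankel determinants, see \cite{BE}, or to the Hankel determinants of \cite{Bo}. The scalar theory goes back to Kac \cite{Ka} and Akhiezer \cite{A}, the $H^{1/2}$ condition to Ibragimov \cite{I}, and variable coefficients to \cite{KMS}, see also \cite{W}. Our algebraic reduction follows Tracy and Widom \cite{TW}. To our knowledge \eqref{wh}, \eqref{crit}, \eqref{ha4} and \eqref{ha1} are new for general weights.
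\end{rem}

Here is the setting. Let $H(x,y)$ be real and skew-symmetric, with $H,\partial_xH,\partial_x\partial_yH$ continuous, and let $\epsilon(x,y)=\epsilon(x-y)=\frac12\sgn(x-y)$, $\sgn0=0$. The symplectic and orthogonal derived kernels are
\[
K_4=\frac12\begin{bmatrix}H&-\partial_yH\\-\partial_xH&\partial_x\partial_yH\end{bmatrix},\qquad
K_1=\begin{bmatrix}H-\epsilon&-\partial_yH\\-\partial_xH&\partial_x\partial_yH\end{bmatrix}.
\]
A \emph{weight} is a compactly supported $f:\R\to\R$ that is Lipschitz on each component of the complement of a finite set. We write $\cJ$ for its set of jumps, $f_\pm(a)=f(a\pm)$, $\d f$ for its Stieltjes measure and $f_t=f(\cdot/t)$. As in \cite{BJ}, we study the squared Pfaffian
\begin{equation}\label{def}
D_\beta[f]:=\bigg(1+\sum_{n\geq1}\frac{(-1)^n}{n!}\int_{\R^n}\mathrm{Pf}\big[K_\beta(x_j,x_k)\big]_{j,k=1}^n\prod_{j=1}^nf(x_j)\d x_j\bigg)^2=\det(I-M_\beta f),
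\end{equation}
where $M_\beta=\bigl[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr]K_\beta$. The last equality is \cite[Lemma 8.1]{R}, with determinants given by Fredholm series as in Appendix \ref{app}. For $f=1_\Delta$, $D_4$ and $D_1$ are $D_M(\Delta)$ and $D_{M,2}(\Delta)$ of \cite{BJ}. Throughout, $\hat h(\lambda)=\int h(x)\e^{-\im\lambda x}\d x$, $\check F$ is the inverse transform of $F$, and
\[
g:=f\ \ \text{if }\beta=4,\qquad g:=2f-f^2\ \ \text{if }\beta=1.
\]

\section{Main objectives and first results}

Our aim is to expand $D_\beta[f_t]$ as $t\to+\infty$ up to and including the constant. We first remove the matrix structure. For a kernel $L$ and a measure $m$, let $Lm$ be the operator $F\mapsto\int L(\cdot,y)F(y)m(\d y)$, and put
\[
H\cA_g:=-(\partial_yH)g-\tfrac12H\d g .
\]
\subsection*{The symplectic derived class}
\begin{prop} For every weight $f$,
\begin{equation}\label{r4}
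D_4[f]=\det(I-H\cA_f).
\end{equation}
\end{prop}
\subsection*{The orthogonal derived class}
\begin{prop} For every weight $f$, with $g=2f-f^2$,
\begin{equation}\label{r1}
D_1[f]=\det\big(I-H\cA_g-H\,\d f\,\epsilon\,\d f\big).
\end{equation}
\end{prop}
These are variants of formulas in \cite{TW}; for indicators compare \cite[Section 2]{BJ}.

\section{Truncated Wiener-Hopf type and second results}

As in \cite{BJ}, let the symbol $\sigma$ be real and even with $\sigma,\lambda\sigma\in L^1\cap L^\infty$, and set
\[
k=\check\sigma,\qquad Q(x,y)=k(x-y),\qquad H(x,y)=\int_0^{x-y}k,\qquad\sigma_t:=\int_{-t}^tk,\qquad\chi\equiv1.
\]
Our hypotheses are
\begin{equation}\label{hyp}
\int_\R|x|k(x)^2\d x<\infty,\qquad\operatorname*{ess\,sup}_{a,\lambda\in\R}\,g(a)\sigma(\lambda)<1.
\end{equation}
Define $s_c$ by $\hat s_c=-\ln(1-c\sigma)$ and put
\begin{equation}\label{Et}
\mathcal{E}_t:=\exp\bigg(-t\int_\R\chi(a)s_{g(a)}(0)\d a+\frac12\sum_{a\in\cJ}\int_0^\infty x\big(s_{g_+(a)}(x)-s_{g_-(a)}(x)\big)^2\d x\bigg).
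\end{equation}
With $Y:=\sqrt{1-\sigma_tg}$, which is bounded away from zero for large $t$, each jump carries the factor
\begin{equation}\label{kappa}
\kappa_4:=\frac{Y_++Y_-}{2\sqrt{Y_+Y_-}},\qquad\kappa_1:=\kappa_4\bigg(1-\sigma_t\Big(\frac{f_+-f_-}{Y_++Y_-}\Big)^2\bigg).
\end{equation}

\subsection*{Asymptotic results}
\begin{theo}\label{WH} Let $\beta\in\{1,4\}$, let $f$ be a weight and assume \eqref{hyp}. Then, as $t\to+\infty$,
\begin{equation}\label{wh}
D_\beta[f_t]=\mathcal{E}_t\bigg(\prod_{a\in\cJ}\kappa_\beta(a)+o(1)\bigg).
\end{equation}
If $\sigma$ is continuous at $0$, then $\sigma_t$ may be replaced by $\sigma(0)$. If $f$ is piecewise constant and $|x|^Nk\in L^2$ for all $N$, the error is $\mathcal{O}(t^{-\infty})$.
\end{theo}
For $f=1_{(-1,1)}$ the products equal $(1+Y)^2/(4Y)$ and $Y$, with $Y=\sqrt{1-\sigma(0)}$, and we recover \cite[Theorem 4.6]{BJ}. Already this weight shows that the first condition in \eqref{hyp} cannot be weakened.

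\begin{prop}\label{nec} Let $\operatorname{ess\,sup}\sigma<1$, $f=1_{(-1,1)}$ and $\beta\in\{1,4\}$. Then $\ln D_\beta[f_t]+2ts_1(0)$ has a finite limit if and only if $\int|x|k^2<\infty$ and $\sigma_t$ converges.
\end{prop}

\subsection*{Critical symbols in the orthogonal derived class}
The examples of \cite{FTZ} have $\sigma(0)=1$. The second condition in \eqref{hyp} then fails as soon as $f$ reaches the value $1$. For $v,v'\in(0,1]$, the total contribution to \eqref{wh} of a jump of $1-f$ from $v$ to $v'$ is
\begin{equation}\label{E}
E(v,v'):=\frac{2\sqrt{vv'}}{v+v'}\exp\bigg(\frac12\int_0^\infty x\big(s_{1-v^2}(x)-s_{1-v'^2}(x)\big)^2\d x\bigg).
\end{equation}
\begin{theo}\label{CR} Let $\sigma$ be an even real Schwartz function with $\sigma(0)=1$, $\sigma''(0)<0$ and $\sigma(\lambda)<1$ for $\lambda\neq0$. Then $E$ extends to a positive continuous function on $[0,1]^2$, given by \eqref{Eexp}. For every weight with $0\leq f\leq1$,
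\begin{equation}\label{crit}
\ln D_1[f_t]=-t\int_\R s_{g(a)}(0)\d a+\sum_{a\in\cJ}\ln E\big(1-f_-(a),1-f_+(a)\big)+o(1).
\end{equation}
\end{theo}
\begin{rem} Nothing is assumed about the set $\{f=1\}$, nor about how $f$ approaches it. For instance, the real eigenvalues in the bulk of the real Ginibre ensemble correspond to $\sigma=\e^{-\lambda^2/2}$, see \cite{FTZ}. For them,
\[
\ln\mathbb{E}\prod_j\big(1-f(x_j/t)\big)=-\frac{t}{\sqrt{8\pi}}\int_\R\mathrm{Li}_{3/2}(2f-f^2)\d a+\frac12\sum_{a\in\cJ}\ln E(1-f_-,1-f_+)+o(1).
\]
\end{rem}

\section{Hankel composition type and third results}

Let $\phi\in C^1(\R)$ be real, with $\phi,\phi'$ decaying exponentially at $+\infty$. Put $\Phi(x)=\int_x^\infty\phi$ and
\begin{equation}\label{H0}
Q(x,y)=\int_0^\infty\phi(x+u)\phi(y+u)\d u,\qquad H_0(x,y)=\int_y^\infty Q(x,z)\d z-\frac12\Phi(x)\Phi(y).
\end{equation}
The kernels of \cite[Section 3]{BJ} arise from $H=H_0$ if $\beta=4$, and from $H=H_0+\frac12(\Phi(y)-\Phi(x))$ if $\beta=1$. A weight is now piecewise Lipschitz, zero near $-\infty$, continuous at $0$ and constant on $[0,\infty)$. The series \eqref{def} converges by the decay of $\phi$. We use \eqref{Et} and \eqref{kappa} with
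\[
\sigma:=|\hat\phi|^2,\qquad\rho_t:=\Phi(-t),\qquad\sigma_t:=\rho_t^2,\qquad\chi:=1_{(-\infty,0)}.
\]
The edge contributes
\[
\Omega:=\frac12\int_0^\infty xs_{g(0)}(x)^2\d x-\int_\R x\phi(x)\psi(x)\d x,\qquad\hat\psi:=\hat\phi\,\hat s_{g(0)}/\sigma.
\]
For a finite measure $m$ with continuous part $m_c$ and atoms $m_a$, let $\Pi(m):=\e^{m_c(\R)}\prod_a(1+m_a)$. Finally, let $\mu:=\d f/(Y_++Y_-)$.

\subsection*{Asymptotic results}
\begin{theo}\label{HA} Assume $\int|x|\phi^2<\infty$, $\hat\phi\in L^\infty$ and $\operatorname{ess\,sup}g(a)\sigma(\lambda)<1$. Then, as $t\to+\infty$,
\begin{align}
D_4[f_t]&=\mathcal{E}_t\e^{\Omega}\bigg(Y(0)^{-1/2}\prod_{a\in\cJ}\kappa_4(a)+o(1)\bigg),\label{ha4}\\
D_1[f_t]&=\mathcal{E}_t\e^{\Omega}\bigg(Y(0)^{-1/2}\,\Pi(-\rho_t\mu)^2\prod_{a\in\cJ}\kappa_4(a)+o(1)\bigg).\label{ha1}
\end{align}
If $f$ is piecewise constant and $|x|^N\phi\in L^2$ for all $N$, the errors are $\mathcal{O}(t^{-\infty})$.
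\end{theo}
\begin{rem} If $\rho_t\to\rho\neq-1$, then by \eqref{tel} the constant in the bracket of \eqref{ha1} equals
\[
\frac{Y(0)+\rho(1-f(0))}{(1+\rho)\sqrt{Y(0)}}\prod_{a\in\cJ}\kappa_1(a).
\]
The choice $f=1_{(-1,\infty)}$ gives \cite[Theorem 3.4]{BJ}, where $\rho=\im r(0)$, $-\int x\phi\psi$ is the term containing $\Im(r'/r)$, and $t$ has the opposite sign.
\end{rem}

Section \ref{s5} contains the algebra, and Section \ref{s6} analyses the resolvent near a jump. Theorems \ref{WH} and \ref{HA} are proved together in Section \ref{s7}, along with Proposition \ref{nec}. Theorem \ref{CR} is proved in Section \ref{s8}, and Section \ref{s9} lists what remains open.

\section{Proof of \eqref{r4} and \eqref{r1} via commutation}\label{s5}

\begin{proof}[Proof of \eqref{r4} and \eqref{r1}]
Both sides are continuous under locally uniform convergence of $H,\partial_xH,\partial_x\partial_yH$. So we may take $H=\sum\psi_j(x)\mathsf{h}_{jk}\psi_k(y)$, with polynomials $\psi_j$ and a skew matrix $\mathsf{h}$. Then $2M_4=\bigl[\begin{smallmatrix}\psi'\\\psi\end{smallmatrix}\bigr]\mathsf{h}\,[\psi,-\psi']$, and commutation gives $D_4[f]=\det(I-\mathsf{h}[\cA_f(\psi_j,\psi_k)])$, where
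\[
\cA_f(F,G):=\frac12\int f(FG'-F'G)=-\int fF'G-\frac12\int FG\,\d f.
\]
Commuting back gives \eqref{r4}. Next, $M_1=2M_4-N$ with $N=\bigl[\begin{smallmatrix}0&0\\\epsilon&0\end{smallmatrix}\bigr]$. Since $(Nf)^2=0$,
\[
I-M_1f=(I+Nf)\big(I-2(I-Nf)M_4f\big),
\]
and the first factor has determinant one. Hence the same argument applies with $\cA_f$ replaced by
\begin{equation}\label{form}
\cA(F,G)=\int f(FG'-F'G)+\iint(fF')(x)\epsilon(x-y)(fG')(y)\d x\d y
=\cA_g(F,G)+\iint F(x)\epsilon(x-y)G(y)\d f(x)\d f(y).
\end{equation}
The last step is an integration by parts, using $\epsilon*\d f=\frac12(f_++f_-)$ and $\d(f^2)=(f_++f_-)\d f$. This proves \eqref{r1}.
\end{proof}

We now split off $\det(I-Qg_t)$. In the Wiener-Hopf case let $X=\R$, $H_0=H$, $\d\tilde f=\d f$ and $\d\tilde g=\d g$. In the Hankel case let $X=\R\cup\{\star\}$, with $\star$ ordered to the right of $\R$, and let $\d\tilde f=\d f+\delta_\star$, $\d\tilde g=\d g+\delta_\star$. With $\cR=(I-Qg_t)^{-1}$, define on $X\times X$
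\[
\cG_t(a,b):=\ell_a\cR\Psi_b,\qquad\ell_aF=F(ta),\quad\Psi_b=H_0(\cdot,tb),\qquad\ell_\star F=\int g_t\phi F,\quad\Psi_\star=\Phi.
\]
\begin{lem}\label{split} If $I-Qg_t$ is invertible, then
\begin{equation}\label{sp4}
D_4[g_t]=\det(I-Qg_t)\det\big(I+\tfrac12\cG_t\d\tilde g\big).
\end{equation}
If this is nonzero, let $\cH_t'$ solve $\cH_t'+\frac12\cG_t\d\tilde g\,\cH'_t=\cG_t$. Then
\begin{equation}\label{sp1}
D_1[f_t]=D_4[g_t]\det\big(I-\cH_t\,\d\tilde f\,\epsilon\,\d\tilde f\big),
\end{equation}
where $\cH_t$ is the skew-symmetric kernel on $X$ with $\cH_t(a,b)=\cH'_t(a,b)$ for $a\neq\star$.
\end{lem}
\begin{proof}
In the Hankel case, first cut $f$ off at a finite point. Extend $H_0$ to a skew kernel on $X$ by $H_0(x,\star)=\Phi(x)$. Passing from $H_0$ to $H_0+\frac12(\Phi(y)-\Phi(x))$ replaces each $\psi_j$ in the last proof by $\psi_j-\frac12\psi_j(\star)$. Since $\cA(F,1)=\int F\d f$, this amounts to replacing $\d f$ by $\d f+\delta_\star$ in the last term of \eqref{form}. So \eqref{r1} holds on $X$ with $H_0$ and $\d\tilde f$. All rows of the resulting kernels decay exponentially at $+\infty$, so the cutoff can be removed and its point mass drops out.

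In both cases $I-H_0\cA_{g_t}=I-Qg_t+\frac12\int\Psi_b\,\ell_b\,\d\tilde g(b)$ on $\R$, because $-\partial_yH_0=Q-\frac12\Phi\otimes\phi$ in the Hankel case. Commutation gives \eqref{sp4}, and also $\cH_t'(a,b)=\ell_a(I-H_0\cA_{g_t})^{-1}\Psi_b$.

On $X$, the operator $H_0\cA_{g_t}$ does not involve the value of its argument at $\star$, so its determinant is still $D_4[g_t]$. Factoring it out gives \eqref{sp1}, with $\cH_t$ the rescaled kernel of $(I-H_0\cA_{g_t})^{-1}H_0$. This kernel is skew-symmetric for finite rank $H_0$, as $(I-\mathsf{h}\mathsf{A})^{-1}\mathsf{h}$ is skew when $\mathsf{h},\mathsf{A}$ are, and in general by approximation.
\end{proof}

\section{The resolvent near a jump}\label{s6}

Assume the hypotheses of Theorem \ref{WH} or \ref{HA}. Fix $A\geq1$ with $f$ constant on each side of $[-A,A]$. Let $\mathscr{K}$ be the set of real $h\in L^2((1+|x|)\d x)$ with $\hat h\in L^\infty$. By \eqref{doug}, the transforms of such functions are closed under products, and under Lipschitz maps that fix $0$ and commute with conjugation. In particular $s_c\in\mathscr{K}$ and $r_c\in\mathscr{K}$, where $\hat r_c:=\sigma/(1-c\sigma)$, for $c\in I_g:=[\inf g,\sup g]$.

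To treat both types at once, put $\bS=Q$, $\bg=g$ in the Wiener-Hopf case. In the Hankel case let $\mathsf{C}$ be convolution with $\phi$, so that $Q=\mathsf{C}\chi\mathsf{C}^*$, and put
\[
\bS=\begin{bmatrix}0&\mathsf{C}\\\mathsf{C}^*&0\end{bmatrix},\qquad\bg=\begin{bmatrix}g&0\\0&\chi\end{bmatrix}.
\]
The self-adjoint operator $\bR=(I-\bS\bg_t)^{-1}\bS$ has the blocks
\begin{equation}\label{blocks}
\bR_{11}=\cR Q=:R,\qquad\bR_{12}=\cR\mathsf{C},\qquad\bR_{21}=\mathsf{C}^*+\mathsf{C}^*g_t\cR Q,\qquad\bR_{22}=\mathsf{C}^*g_t\cR\mathsf{C}.
\end{equation}
We denote its columns by $\bR^j_x:=(I-\bS\bg_t)^{-1}\bS\delta_xe_j\in L^2$.

\begin{lem} $(I-\bS\bg)^{-1}$ is uniformly bounded on $L^2$ over all diagonal $\bg$ whose first entry takes values in $I_g$ and whose second entry takes values in $\{0,1\}$.
\end{lem}
\begin{proof} By Schur complements it suffices to bound $(I-Qg)^{-1}$. The operator $Q$ is self-adjoint, with spectrum in the closed convex hull of the essential range of $\sigma$. Write $I_g=[c_0-c_1,c_0+c_1]$. By hypothesis $1-c_0\xi-c_1|\xi|$ is bounded below by a positive constant on that hull. So the last factor in $I-Qg=(I-c_0Q)\big(I-(I-c_0Q)^{-1}Q(g-c_0)\big)$ has a uniformly convergent Neumann series.
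\end{proof}

If $\bR,\bR^0$ belong to two such weights with difference $V$, the resolvent identity gives
\begin{equation}\label{res}
\bR^j_x=\bR^{0,j}_x+\bR V\bR^{0,j}_x,\qquad R(x,x)-R^0(x,x)=\langle v,Vv\rangle+\langle Vv,\bR Vv\rangle\quad\text{with }v=\bR_x^{0,1}.
\end{equation}

Let $a\in[-A,A]$, with $a\leq0$ in the Hankel case. We call the point $a=0$ of the Hankel case \emph{the edge}. Put $j=2$ at the edge and $j=1$ otherwise. Let $\bg^a(x)=\bg(a\pm)$ for $x\in\R_\pm$, let $\nu$ be the jump of its $j$-th entry, and let $v=v^a$ be the $j$-th column at $0$ for this weight. With $c_\pm=(g\chi)(a\pm)$, define
\[
\varsigma:=s_{c_+}-s_{c_-},\qquad\varsigma_\pm:=\varsigma1_{\R_\pm},\qquad\Theta_\pm:=\exp(\pm\hat\varsigma_\pm).
\]
\begin{lem}\label{model} $\Theta_\pm-1$ is the transform of a function in $\mathscr{K}$ supported on $\R_\pm$. We have $\nu\hat v_j=\Theta_+-\Theta_-$ and
\begin{equation}\label{v}
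\hat v_1=\frac{\sigma\Theta_+}{1-c_-\sigma},\quad\hat v_2=\frac{\overline{\hat\phi}\,\Theta_+}{1-c_-\sigma}\quad\text{off the edge},\qquad\hat v_1=\hat\phi\,\Theta_-\quad\text{at the edge}.
\end{equation}
The components of $v$ are bounded in $\mathscr{K}$ uniformly in $a$. Off the edge, $|\int_Iv_1|\leq C$ for all bounded intervals $I$.
\end{lem}
\begin{proof}
Since $\varsigma$ is real and even, $\Re\hat\varsigma_\pm=\hat\varsigma/2$ is bounded. The exponential is Lipschitz on vertical strips, so $\Theta_\pm-1$ lies in the same Hardy space as $\hat\varsigma_\pm$, and the first claim follows from \eqref{doug}.

Let $\bR_-$ be the resolvent for the constant weight $\bg(a-)$. Its symbol is $\sigma/(1-c_-\sigma)$, or $(1-c_-\sigma)^{-1}\Bigl[\begin{smallmatrix}\sigma&\hat\phi\\\overline{\hat\phi}&c_-\sigma\end{smallmatrix}\Bigr]$ in the Hankel case. The column $v$ is the unique $L^2$ solution of $v=\bR_-(\delta_0+\nu1_{\R_+}v_j)e_j$. Try $\hat v=\hat{\bR}_-e_j\Theta_+$. From $\Theta_+/\Theta_-=(1-c_-\sigma)/(1-c_+\sigma)$ we get $\nu\hat v_j=\Theta_+-\Theta_-$. Thus $\delta_0+\nu1_{\R_+}v_j$ has transform $\Theta_+$, the equation holds, and \eqref{v} follows.

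For the last claim, either $\nu=0$ and $v_1$ is even, or $a$ is one of finitely many jumps and $v_11_{\R_\pm}\in\mathscr{K}$. In both cases Lemma \ref{avg}(ii) with $T_1=T_2$ applies.
\end{proof}

Let $d(a)$ be the minimum of $1$ and the distance from $a$ to the other jumps of $f$ and $\chi$, and let $d(\star)=1$. Note that $d^{-3/4}$ is integrable against $|\d f|$ and $|\d g|$.

\begin{lem}\label{col} $\sqrt t\,\|\bR^j_{ta}-v^a(\cdot-ta)\|_{L^2}$ is at most $Cd(a)^{-1/2}$, and tends to $0$ for each $a$.
\end{lem}
\begin{proof} With $d=d(a)$ we have $|\bg_t(ta+x)-\bg^a(x)|\leq C\min(1,|x|/(td))$. By \eqref{res}, the square of the quantity in question is at most
\[
\frac Cd\int|x||v(x)|^2\min\Big(\frac{td}{|x|},\frac{|x|}{td}\Big)\d x.
\]
Now use dominated convergence.
\end{proof}

\section{Both kernel types - proof of \eqref{wh}, \eqref{ha4} and \eqref{ha1}}\label{s7}

\subsection*{The scalar determinant}
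Set $\Omega=0$ in the Wiener-Hopf case.
\begin{prop}\label{scalar} $\ln\det(I-Qg_t)=\ln\mathcal{E}_t+\Omega+o(1)$.
\end{prop}
\begin{proof}
Replace $g$ by $\gamma g$, $\gamma\in[0,1]$; all estimates are uniform in $\gamma$. We have $\partial_\gamma\ln\det(I-\gamma Qg_t)=-\int g_tR(x,x)\d x$ and $\partial_cs_c=r_c$. Put $e_t(x):=R(x,x)-\chi(x)r_{\gamma g_t(x)}(0)$. It suffices to show that $\int|e_t|$ is bounded and that $-\int\gamma g_te_t$ tends to $\gamma\partial_\gamma$ of the claimed constant. We write $g$ for $\gamma g$ from now on.

\emph{Localisation.} The first columns $v$ for constant weights depend in a $C^1$ fashion on the constant, with values in $L^2((1+|z|)\d z)$. Hence $|v(z)|^2\leq\varpi(z)$ for a single $\varpi$ with $\int(1+|z|)\varpi<\infty$. Apply \eqref{res} with the constant weight $\bg_t(x)$, and use that $v_1$ is even. If $\ell(x)$ is the distance from $x$ to the jumps of $f_t$ and $\chi$, and $g^\circ$ is the continuous part of $g$, then
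\[
|e_t(x)|\leq C\int\varpi(z)\Big(1_{|z|\geq\ell(x)}+|g^\circ_t(x+z)+g^\circ_t(x-z)-2g^\circ_t(x)|+|g^\circ_t(x+z)-g^\circ_t(x)|^2\Big)\d z.
\]
As $(g^\circ)'\in L^1\cap L^\infty$, the $x$-integrals of the last two terms in the bracket are at most $C|z|$, and tend to $0$ as $t\to\infty$. So $\int|e_t|\leq C$ and
\[
\limsup_{t\to\infty}\int_{\ell(x)>L}|e_t|\leq C\int_{|z|>L}|z|\varpi .
\]
At a jump $a$, \eqref{res} shows that $R(ta+x,ta+x)\to R^a(x,x)$ boundedly, where $R^a$ belongs to $\bg^a$. Writing $g^a$ for the first entry of $\bg^a$, we conclude that
\[
\int g_te_t\to\sum_a\sum_\pm\int_{\R_\pm}g^a(x)\big(R^a(x,x)-R^a(\pm\infty,\pm\infty)\big)\d x,
\]
where the sum runs over $\cJ$ and the edge. Moving the jump of $\bg^a$ and using \eqref{res} gives $\frac{\d}{\d x}R^a(x,x)=\nu v_1(x)^2$. Therefore
\begin{equation}\label{loc}
-\int g_te_t\to\sum_a\nu\int_\R xg^a(x)v_1(x)^2\d x.
\end{equation}

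\emph{Evaluation.} Let $B(F,G)=\int x\check F\check G\,\d x$, additive constants in $F,G$ being discarded. For $F,G\in H^1$ this is $\frac{\im}{2\pi}\int F'\overline G$. So the product rule gives, for $F=1$ or $F=\hat\phi$,
\begin{equation}\label{prod}
B(F\Theta_\pm,F\Theta_\pm)=B(F,F|\Theta_\pm|^2)\pm B(\hat\varsigma_\pm,|F\Theta_\pm|^2).
\end{equation}
To justify this, multiply $\phi$ and $\varsigma$ by $\e^{-\eta|x|}$ and let $\eta\downarrow0$. All arguments are Lipschitz functions of $(F,\hat\varsigma_\pm)$, so they converge in the seminorm \eqref{doug}.

Off the edge, $|\Theta_\pm|^2=1\pm\nu\hat r_{c_\pm}$. Then \eqref{prod} with $F=1$ gives $\nu\int_{\R_\pm}xv_1^2=\int_{\R_\pm}x\varsigma r_{c_\pm}$, and the term of $a$ in \eqref{loc} is
\[
\int_0^\infty x\varsigma(c_+r_{c_+}-c_-r_{c_-})\d x=\gamma\partial_\gamma\,\frac12\int_0^\infty x\varsigma^2\d x.
\]
At the edge, with $c=g(0)$, we have $\nu=-1$, $\varsigma=-s_c$ and $|\Theta_-|^2=(1-c\sigma)^{-1}$. Then \eqref{prod} with $F=\hat\phi$ shows that the term is $-cB(\hat\phi,\hat\phi/(1-c\sigma))+c\int_0^\infty xs_cr_c=\gamma\partial_\gamma\Omega$.
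\end{proof}

\subsection*{The limit of $\cG_t$}
By Lemma \ref{avg}, $\sigma_t$ and $\rho_t$ are bounded, and differ by $o(1)$ from Poisson averages of $\sigma$ and $\hat\phi$. In particular $\sigma_t\to\sigma(0)$ if $\sigma$ is continuous at $0$. The brackets in the theorems depend continuously on $\sigma_t$ or $\rho_t$. So it suffices to argue along sequences on which $\sigma_t\to\sigma_0$ and, in the Hankel case, $\rho_t\to\rho$. From now on $Y=\sqrt{1-\sigma_0g}$ and
\[
\bar Y:=\tfrac12(Y_++Y_-),\qquad Y_0:=Y(+\infty),\qquad\tau:=-\frac{\d Y}{2\bar Y}=\frac{\sigma_0\d g}{4\bar Y^2},\qquad Y_-Y_+=(1-\tau_a^2)\bar Y^2.
\]

\begin{prop}\label{limG} Let $a,b\in[-A,A]$, with $a,b<0$ in the Hankel case. Then $\cG_t\to\cG$ pointwise, where
\[
\cG(a,b)=\frac{\sigma_0\big(\sgn(a-b)+\tau_a1_{a=b}\big)}{2(Y_-Y_+)(a)},\quad\cG(a,\star)=\frac{\rho}{(Y_-Y_+)(a)},\quad\cG(\star,b)=\frac\rho2\Big(\frac1{Y_0}-1\Big),\quad\cG(\star,\star)=\frac1{Y_0}-1.
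\]
Moreover $|\cG_t(a,b)|\leq Cd(a)^{-1/2}d(b)^{-1/4}$, also when $a$ or $b$ is $\star$.
\end{prop}
\begin{proof}
By Lemma \ref{avg}(i), $\sigma\to\sigma_0$ and $\hat\phi\to\rho$ in $L^2(P_t\d\lambda)$. Since $\langle\varsigma_\pm\rangle_t=\frac12\langle\varsigma\rangle_t$, also $\Theta_\pm\to(Y_-/Y_+)^{\pm1}$ in that sense, with $Y_+$ read as $1$ at the edge. Combine this with Lemmas \ref{model} and \ref{avg}(ii). For all $p,q>0$ we obtain, off the edge,
\begin{equation}\label{mass}
\int_0^{qt}v_1\to\frac{\sigma_0}{2\bar YY_+},\qquad\int_{-pt}^0v_1\to\frac{\sigma_0}{2\bar YY_-},\qquad\int_{-pt}^{qt}v_2\to\frac\rho{Y_-Y_+},
\end{equation}
and at the edge
\begin{equation}\label{mass2}
\int_{-pt}^{qt}v_1\to\frac\rho{Y_0},\qquad\int_{-pt}^0v_2\to\frac1{Y_0}-1.
\end{equation}
By Lemma \ref{col} and Cauchy-Schwarz, in integrals over sets of length $\mathcal{O}(t)$ against bounded functions we may replace $\bR^j_{ta}$ by $v^a(\cdot-ta)$. The error is $\mathcal{O}(d(a)^{-1/2})$, and $o(1)$ for fixed $a$. Put $T=2At$.

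\emph{Wiener-Hopf case.} We have $\Psi_b=Q\big(\epsilon(\cdot-tb)1_{[-T,T]}\big)+F$ with $F(x)=\frac12\int_{T-x}^{T+x}k$. Hence
\[
\cG_t(a,b)=\int_{-T}^T\epsilon(x-tb)R(x,ta)\d x+F(ta)+\int R(x,ta)g_t(x)F(x)\d x.
\]
The first term tends to $\cG(a,b)$ by \eqref{mass}, and obeys the bound by Lemma \ref{model}. On $[-At,At]$, Cauchy-Schwarz gives $|F(x)-F(x')|\leq o(1)(|x-x'|/t)^{1/2}$, and $F(0)=0$. In the last integral replace $g_tR(\cdot,ta)$ by $(g^av_1)(\cdot-ta)$ on $[-At,At]$, as the proof of Lemma \ref{col} permits. Then write $F=F(ta)+(F-F(ta))$. The first part contributes $o(1)$ by Lemma \ref{model}. The second is at most $o(1)t^{-1/2}\int_{-T}^T|x|^{1/2}|v_1|=o(1)$.

\emph{Hankel case.} On $[-At,\infty)$, up to errors that are exponentially small in $L^2\cap L^\infty$, \eqref{H0} gives $\Psi_\star=\mathsf{C}1_{(-T,0)}$ and $\Psi_b=Q1_{(tb,T)}-\frac12\Phi(tb)\Psi_\star$. By \eqref{blocks}, with exponentially small errors,
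\begin{align*}
\cG_t(a,\star)&=\int_{-T}^0(\bR^1_{ta})_2,&\cG_t(a,b)&=\int_{tb}^T(\bR^1_{ta})_1-\tfrac12\Phi(tb)\cG_t(a,\star),\\
\cG_t(\star,\star)&=\int_{-T}^0(\bR^2_0)_2,&\cG_t(\star,b)&=\int_{tb}^T(\bR^2_0)_1-\Phi(tb)-\tfrac12\Phi(tb)\cG_t(\star,\star).
\end{align*}
Here $\Phi$ is bounded and $\Phi(tb)\to\rho$. The limits follow from \eqref{mass} and \eqref{mass2}. The bounds follow from Lemmas \ref{model} and \ref{avg}(ii), as $d(a)\leq|a|$.
\end{proof}

By Lemma \ref{fred}, the last determinant in \eqref{sp4} converges to the one formed with $\cG$. To evaluate the limits we use two elementary facts about finite measures $m$. The determinant $\det[\sgn(x_i-x_j)]$ is $1$ for an even number of distinct points and $0$ otherwise, so
\begin{equation}\label{sgn}
\det(I+\sgn\,m)=\tfrac12\big(\Pi(m)+\Pi(-m)\big).
\end{equation}
Also, checking atoms and continuous part separately,
\begin{equation}\label{tel}
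\d p=-(p_++p_-)m\quad\Longrightarrow\quad p(+\infty)\Pi(m)=p(-\infty)\Pi(-m).
\end{equation}

\subsection*{The symplectic derived class}
\begin{proof}[Proof of \eqref{wh} for $\beta=4$ and of \eqref{ha4}]
We have $\sigma_0\d g/(4Y_-Y_+)=\tau/(1-\tau_a^2)$. In the Wiener-Hopf case, extracting the factor $(1-\tau_a^2)^{-1}$ from the row of each atom gives
\[
\det\big(I+\tfrac12\cG\d g\big)=\prod_{a\in\cJ}(1-\tau_a^2)^{-1}\det(I+\sgn\,\tau).
\]
By \eqref{tel} with $p=Y$, $\Pi(\tau)=\Pi(-\tau)=\prod(1-\tau_a^2)^{1/2}$. So by \eqref{sgn} the determinant is $\prod(1-\tau_a^2)^{-1/2}=\prod\kappa_4(a)$.

In the Hankel case we may assume $\rho\neq0$, since otherwise $\cG=0$. Extract $(1+Y_0)/(2Y_0)$ from row $\star$, multiply that row by $-2/\rho$, and multiply column $\star$ by $-\rho/2$. What remains is the previous determinant with an extra atom $\tau_\star=(Y_0-1)/(Y_0+1)$, which corresponds to a final jump of $Y$ from $Y_0$ to $1$. The result is
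\[
\frac{1+Y_0}{2Y_0}(1-\tau_\star^2)^{1/2}\prod_{a\in\cJ}\kappa_4(a)=Y_0^{-1/2}\prod_{a\in\cJ}\kappa_4(a).
\]
Now combine this with \eqref{sp4} and Proposition \ref{scalar}.
\end{proof}

\subsection*{The orthogonal derived class}
\begin{proof}[Proof of \eqref{wh} for $\beta=1$ and of \eqref{ha1}]
The limit just computed is positive. By Lemma \ref{fred}, $\cH_t'$ converges, with the bound of Proposition \ref{limG}, to the unique solution of $\cH'+\frac12\cG\d\tilde g\,\cH'=\cG$. This solution is
\[
\cH'(a,b)=\frac{\sigma_0\epsilon(a-b)}{\bar Y(a)\bar Y(b)},\quad\cH'(a,\star)=\frac\rho{\bar Y(a)},\quad\cH'(\star,b)=\frac{\rho(1-Y_0)}{2\bar Y(b)},\quad\cH'(\star,\star)=1-Y_0.
\]
To verify it, use $\sigma_0\d g/\bar Y=-2\d Y$ together with
\begin{gather*}
\int\epsilon(a-z)\d Y(z)=\bar Y(a)-\frac{1+Y_0}2,\\
\int\epsilon(a-z)\epsilon(z-b)\d Y(z)=\epsilon(a-b)\big(\bar Y(a)-\bar Y(b)\big)+\frac{1-Y_0}4-\frac12\tau_a\bar Y(a)1_{a=b}.
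\end{gather*}
For real $a,b$ the second formula gives
\[
\frac12\int_\R\cG(a,z)\cH'(z,b)\d g(z)=\cG(a,b)-\cH'(a,b)-\frac{\sigma_0(1-Y_0)}{4(Y_-Y_+)(a)\bar Y(b)}.
\]
The last term vanishes in the Wiener-Hopf case, and is cancelled by $\frac12\cG(a,\star)\cH'(\star,b)$ in the Hankel case. The three equations involving $\star$ follow from the first formula and $\int\d Y=Y_0-1$.

In the Wiener-Hopf case pick $\rho\in\mathbb{C}\setminus\{-1\}$ with $\rho^2=\sigma_0$. By Lemma \ref{fred} and \eqref{sgn}, the last determinant in \eqref{sp1} tends to
\begin{equation}\label{dB}
\det\big(I-\rho^2(\sgn\,\mu)^2\big)=\tfrac14\big(\Pi(\rho\mu)+\Pi(-\rho\mu)\big)^2.
\end{equation}
Since $\d g=(2-f_+-f_-)\d f$, the function $p=Y+\rho(1-f)$ satisfies $\d p=-(p_++p_-)\rho\mu$. Also $p(\pm\infty)=1+\rho\neq0$. By \eqref{tel}, \eqref{dB} equals $\Pi(\rho\mu)\Pi(-\rho\mu)=\prod(1-\sigma_0\mu_a^2)$. This proves \eqref{wh}.

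In the Hankel case with $\rho\neq0$, the limit of $\cH_t$ is $\sigma_0\epsilon(a-b)/(\bar Y(a)\bar Y(b))$ on all of $X$ if we set $\bar Y(\star)=-\rho/2$. So \eqref{dB} holds with an extra atom $\rho\mu_\star=-1$, which turns it into $\Pi(-\rho\mu)^2$. The case $\rho=0$ is trivial. This proves \eqref{ha1}.
\end{proof}

\subsection*{Error terms and necessity}
\begin{proof}[Proof of the $\mathcal{O}(t^{-\infty})$ bounds]
Now $\sigma$, $\hat\phi$ and $\Theta_\pm-1$ lie in every Sobolev space, so $|x|^Nv^a\in L^2$ for all $N$. Only $\cJ$ and $\star$ carry mass, and at these points every error in Lemma \ref{col} and Proposition \ref{limG} is $\mathcal{O}(t^{-\infty})$. Moreover, by \eqref{res},
\[
\frac{\d}{\d t}\ln\det(I-Qg_t)=\sum_{a\in\cJ}a\,(g_+-g_-)(a)R(ta,ta)=\text{const}+\mathcal{O}(t^{-\infty}).
\]
Integrating, the error in Proposition \ref{scalar} is $\mathcal{O}(t^{-\infty})$ as well.
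\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Let $D_Q(t)=\det(I-Qg_t)$ and $\omega'(t)=2R(-t,t)$, $\omega(0)=0$. By \cite[Corollaries 4.1, 4.2 and Lemma 4.5]{BJ}, $D_4=D_Q\cosh^2(\omega/2)$ and $D_1=D_Q\e^{-\omega}$. Let $w=(I-Q)^{-1}1$ on $(-t,t)$. Differentiating its integral equation gives $\frac{\d}{\d t}w(t)=\omega'(t)w(t)$ and $\frac{\d}{\d t}\int_{-t}^tw=2w(t)^2$. Hence $2\int_0^t\e^{2\omega}=\int_{-t}^tw\leq Ct$. So in both classes $D_\beta\geq cD_Q$ along a sequence $t\to\infty$, with $c>0$.

Let $G=I-Q$ on $L^2(\R)$ and $P=1_{(-t,t)}$. By the Schur complement formula, for $z\geq0$,
\[
\tr\big(P(G+z)^{-1}P-(PGP+z)^{-1}\big)\geq(\|G\|+z)^{-3}\|(I-P)GP\|_2^2.
\]
Integration over $z$ gives $\ln D_Q+2ts_1(0)\geq c\int\min(|x|,2t)k^2$. So a finite limit forces $\int|x|k^2<\infty$. Under this condition \eqref{wh} applies. The limit points of $\sigma_t$ form an interval, and neither $Y$ nor $(1+Y)^2/(4Y)$ is constant on a nondegenerate interval. This finishes the proof.
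\end{proof}

\section{Critical symbols - proof of \eqref{crit}}\label{s8}

After rescaling $x$ we may assume $\sigma''(0)=-2$. Then $\sigma-\sigma_*=\mathcal{O}(\lambda^4)$ at $0$, where $\sigma_*=(1+\lambda^2)^{-1}$. The symbol $\sigma_*$ belongs to a Poisson process. We factor this process out exactly, and then compare $f$ with $(1-\delta)f$ uniformly in $t$.

\subsection*{Removing a Poisson process}
Let $u=1-f_t$. Let $\theta$ be the Fourier multiplier with symbol $(\sigma-\sigma_*)(1+\lambda^2)^2(\im\lambda)^{-3}$. It is skew-symmetric, and its symbol differs from $(1+\im\lambda)^{-1}$ by an element of $W^{2,1}$. Put
\[
W_u(x,y):=\tfrac12\sgn(x-y)u(x)u(y)\exp\Big(-\Big|\int_y^xu\Big|\Big).
\]
\begin{lem}\label{poi} $D_1[f_t]=\e^{-t\int f}\det\big(I+\theta(W_u-W_1)\big)$.
\end{lem}
\begin{proof}
Write $\partial=\d/\d x$, $V_u=(\partial+u)^{-1}$ and $\Lambda=\partial(1-\partial^2)^{-1}$. Comparing symbols,
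\[
M_1=M_*+\begin{bmatrix}\partial\\1\end{bmatrix}\Lambda\theta\Lambda\,[1,\partial],\qquad\hat M_*=\sigma_*\begin{bmatrix}1&\im\lambda\\\im\lambda&1\end{bmatrix}.
\]
In the basis $(1,1),(1,-1)$ we have $M_*=V_1^*\oplus V_1$. These are Volterra operators with diagonal value $\frac12$, so $\det(I-M_*f_t)=\e^{-t\int f}$. In the same basis $f_t(I-M_*f_t)^{-1}=\mathsf{X}^*\oplus\mathsf{X}$, where $V_1\mathsf{X}V_1=V_u-V_1$. Since $\partial V_u\partial=\partial-u+uV_uu$ and $W_u=\frac12u(V_u-V_u^*)u$,
\[
\Lambda[1,\partial]\,f_t(I-M_*f_t)^{-1}\begin{bmatrix}\partial\\1\end{bmatrix}\Lambda=\tfrac12\partial\big(V_1^*\mathsf{X}^*V_1^*-V_1\mathsf{X}V_1\big)\partial=W_1-W_u.
\]
If the symbol of $\theta$ is smoothly truncated, the perturbation of $M_*f_t$ is trace class and commutation proves the claim. On removing the truncation, $M_1f_t$ converges in Hilbert-Schmidt norm and its diagonal entries converge uniformly. Also $\theta(W_u-W_1)$ converges in trace norm, because $(1+|x|)(W_u-W_1)$ is Hilbert-Schmidt.
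\end{proof}

For constant $u=v\in[0,1]$, $W_v$ has symbol $w(v,\lambda)=-\im\lambda v^2/(\lambda^2+v^2)$, and the operator in Lemma \ref{poi} has symbol
\[
\alpha(v,\lambda)=\frac{1-(1-v^2)\sigma}{1-(1-v^2)\sigma_*}=1+(1-v^2)\varphi(\lambda)\Big(\lambda^2-v^2+\frac{v^4}{\lambda^2+v^2}\Big),\qquad\varphi=\frac{(\sigma_*-\sigma)(1+\lambda^2)}{\lambda^4}.
\]
Here $\varphi$ is smooth and behaves like $\lambda^{-4}$ at infinity. So $\alpha$ is continuous and bounded away from zero. Moreover $\alpha-1$ and $\partial_v\alpha$ are bounded in $W^{2,1}(\d\lambda)$ and continuous in $v\in[0,1]$ with values in $L^1(\d\lambda)$. The same then holds for $\ln\alpha$ and $\partial_v\ln\alpha$.

Let $\tilde s_v$ be the inverse transform of $-\ln\alpha(v,\cdot)$. Then $s_{1-v^2}=\tilde s_v+(\e^{-vx}-\e^{-x})/x$ for $x>0$. As $\int_0^\infty(\e^{-vx}-\e^{-v'x})^2\frac{\d x}x=\ln\frac{(v+v')^2}{4vv'}$, \eqref{E} becomes
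\begin{equation}\label{Eexp}
\ln E(v,v')=\int_0^\infty\Big((\e^{-vx}-\e^{-v'x})(\tilde s_v-\tilde s_{v'})+\frac x2(\tilde s_v-\tilde s_{v'})^2\Big)\d x.
\end{equation}
This is continuous on $[0,1]^2$, since $|\tilde s_v(x)|\leq C(1+|x|)^{-2}$.

\subsection*{Estimates uniform in the thinning}
Put $v^\delta=v+\delta(1-v)$, so that $u^\delta$ belongs to the weight $(1-\delta)f_t$. Call a family $X_{t,\delta}$ in a normed space \emph{stable} if
\[
\limsup_{t\to\infty}\|X_{t,0}\|<\infty\qquad\text{and}\qquad\lim_{\delta\downarrow0}\limsup_{t\to\infty}\|X_{t,\delta}-X_{t,0}\|=0.
\]
Let $\varrho(z)=(1+|z|)^{-3/2}$. Let $\mathscr{S}$ be the Banach algebra of symbols $b(v,\lambda)$ with $|\check b(v,z)|+|\partial_v\check b(v,z)|\leq\|b\|\varrho(z)$, with a unit adjoined. Let $\Op(b)$ have kernel $\check b(u(y),x-y)$, and $\Op(1)=I$. By the above, the kernels of $\ln\alpha$ and $\partial_v\ln\alpha$ are $\mathcal{O}((1+|z|)^{-2})$ and continuous in $v$, uniformly in $z$. Hence $b_\delta:=\ln\alpha(v^\delta,\lambda)$ is continuous in $\delta$ with values in $\mathscr{S}$.

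The operator $L:=\Op(b_\delta)$ is the product of the Hilbert-Schmidt operators $V_1(1+|x|)^{-1}$ and $(1+|x|)\Op((1+\im\lambda)b_\delta)$. So it is trace class, with $\tr L=\int\check b_\delta(u(y),0)\d y$. The same applies to $\Op(\e^{\xi b_\delta}-1)$ and $\Op(b_\delta\e^{\xi b_\delta})$, $\xi\in\R$.

The kernel of $\Gamma(b,c):=\Op(b)\Op(c)-\Op(bc)$ is at most
\[
\|b\|\|c\|\int\varrho(x-x')|u(x')-u(y)|\varrho(x'-y)\d x'.
\]
Since $\int|u(y+z)-u(y)|\d y\leq C|z|$, $\varrho*\varrho\leq C\varrho$ and $\int|z|\varrho^2<\infty$, we have, uniformly in $t$,
\begin{equation}\label{Gam}
\|\Gamma(b,c)\|_2\leq C\|b\|\|c\|,\qquad|\tr\Op(e)\Gamma(b,c)|\leq C\|e\|\|b\|\|c\|,
\end{equation}
with the trace understood as the integral of the diagonal.

The operator in Lemma \ref{poi} for $u^\delta$ is $\Op(\e^{b_\delta})+\theta Z$, where $Z=W_{u^\delta}-\Op(w(v^\delta,\lambda))$. Take the points of $\cJ\cup\{\pm A\}$ as breakpoints. After scaling by $t$ they cut $\R$ into pieces. For a breakpoint $a$, let $p_a^\pm(x)=u^\delta(x)\exp(-|\int_{ta}^xu^\delta|)$ on the piece to the right, respectively left, of $ta$, and $0$ elsewhere. With $p\wedge q=p\otimes q-q\otimes p$,
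\[
Z=\underbrace{Z_1+Z_2+\frac12\sum_ap_a^+\wedge p_a^-}_{=:Z^\circ}+\frac12\sum_{a<a'}\exp\Big(-\int_{ta}^{ta'}u^\delta\Big)p_{a'}^+\wedge p_a^-.
\]
Here $Z_1$ is $Z$ restricted to pairs $(x,y)$ in the same piece, and $Z_2$ is $-\Op(w(v^\delta,\lambda))$ restricted to pairs in different pieces. We call the terms of the last sum \emph{links}, and put $A^\circ_\delta:=\Op(\e^{b_\delta})+\theta Z^\circ$.

\begin{lem}\label{Zlem} $Z^\circ$ is stable in Hilbert-Schmidt norm, and $\tr\Op(\e^{-b_\delta})\theta Z^\circ$ is stable.
\end{lem}
\begin{proof}
The kernel of $\Op(\e^{-b_\delta})\theta$, divided by $\varrho(x-y)$, is bounded and continuous in $\delta$, uniformly in $t,x,y$. We treat the three parts of $Z^\circ$ in turn, writing $u$ for $u^\delta$.

The kernel $Z_1$ vanishes on the two outer pieces. On the others $u$ is Lipschitz with constant $\eta=C/t$. With $z=|x-y|$ and $I=|\int_y^xu|$,
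\[
2|Z_1(x,y)|=u(y)\big|u(x)\e^{-I}-u(y)\e^{-u(y)z}\big|\leq C\eta.
\]
Indeed, if $\eta z\leq u(y)/2$, the middle expression is at most $\eta\big(u(y)z+u(y)^2z^2\big)\e^{-u(y)z/2}$. Otherwise $m=\max(u(x),u(y))\leq3\eta z$, so $I\geq m^2/(4\eta)$ and $u(y)z\geq u(y)^2/(2\eta)$, and each of the two terms is at most $C\eta$.

For fixed $a\neq a'$ we have $tZ_1(ta,ta')\to0$. So $\|Z_1\|_2\to0$ by dominated convergence. For $z\leq\ell$ we have $|\partial_\delta Z_1|\leq C_\ell/t$, because $Z_1$ is a smooth function of $\delta$ and the unthinned values of $u(x),u(y),I$, and vanishes when $u$ is constant. The region $z>\ell$ contributes at most $C\int_\ell^\infty\varrho$ to the trace. So the trace is stable.

The kernel $Z_2$ is at most $C(1+z)^{-2}$ and uniformly continuous in $\delta$. For given $x-y$ it is supported on a set of $y$ of measure at most $Cz$. Both claims follow by dominated convergence.

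Finally, let $v$ be the relevant one-sided value of $u$ at $ta$. Then
\begin{equation}\label{p}
p_a^\pm(\cdot+ta)\to v\e^{-v|x|}1_{\R_\pm}\quad\text{in }L^2.
\end{equation}
This is clear for $v>0$. For $v=0$ the Lipschitz bound gives $p^\pm_a\leq u\e^{-u^2/(2\eta)}\leq C\sqrt\eta$, while $\int p_a^\pm\leq1$. The limit in \eqref{p} is continuous in $v\in[0,1]$, so the finite rank part is stable in trace norm.
\end{proof}

\begin{proof}[Proof of \eqref{crit}]
We compare with $\e^L$, a device familiar from operator proofs of the Szeg\H{o} theorem, cf. \cite{BE}. Put $N_\delta:=\e^{-L}A_\delta^\circ-I$. Differentiating $\e^{-\xi L}\Op(\e^{\xi b_\delta})$ in $\xi$ gives
\[
N_\delta=-\int_0^1\e^{-\xi L}\Gamma(b_\delta,\e^{\xi b_\delta})\d\xi+\e^{-L}\theta Z^\circ.
\]
The same computation with $-b_\delta$ shows that $\e^{-\xi L}-\Op(\e^{-\xi b_\delta})$ is stable in Hilbert-Schmidt norm, uniformly in $\xi\in[0,1]$. By \eqref{Gam} and Lemma \ref{Zlem}, $N_\delta$ is stable in that norm and $\tr N_\delta$ is stable. Hence $\det(I+N_\delta)=\det_2(I+N_\delta)\e^{\tr N_\delta}$ is stable.

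Next, $-\frac1{2\pi}\int\ln(1-(1-v^2)\sigma_*)=1-v$. So $\tr L-t\int(1-\delta)f$ is exactly the linear term in \eqref{crit} for the weight $(1-\delta)f$. For small $\delta>0$ the links tend to zero in trace norm, and Theorem \ref{WH} applies to that weight. With Lemma \ref{poi} it gives
\[
\lim_{t\to\infty}\det(I+N_\delta)=\prod_{a\in\cJ}E\big((1-f_-)^\delta,(1-f_+)^\delta\big).
\]
By stability and \eqref{Eexp}, the same holds for $\delta=0$.

It remains to restore the links when $\delta=0$. The last limit is positive. So Carleman's inequality $\|(I+N)^{-1}\|\leq\e^{(1+\|N\|_2^2)/2}/|\det_2(I+N)|$ shows that $\mathcal{N}:=(A_0^\circ)^{-1}\theta$ is bounded uniformly for large $t$. It is skew-symmetric, because $A_0^\circ=I+\theta B$ with $\theta$ and $B$ skew.

By \eqref{p}, a link tends to zero in trace norm unless $f=1$ on $(a,a')$, $f_-(a)<1$ and $f_+(a')<1$. The vectors $p$ that occur in the surviving links therefore sit at pairwise distinct breakpoints. Restoring these links multiplies $\det A_0^\circ$ by the determinant of the identity plus a finite matrix with entries $\pm\frac12\langle p,\mathcal{N}p'\rangle$. For $p=p'$ such an entry vanishes by skew-symmetry. For $p\neq p'$, take a smooth compactly supported $\zeta$ that equals $1$ near the breakpoint of $p$ and $0$ near all the others. Then $\zeta_tp-p\to0$ and $\zeta_tp'\to0$. Also $\|[\zeta_t,\mathcal{N}]\|\to0$: the kernels of $\theta$, $\Op(\e^{b_0}-1)$ and $Z_2$ are dominated by $C\varrho$, $Z_1\to0$, and \eqref{p} holds. Thus $\langle p,\mathcal{N}p'\rangle\to0$, and the links do not change the limit.
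\end{proof}

\section{Comment about the remaining cases}\label{s9}

We have not treated critical weights in the symplectic class or for Hankel composition kernels, and the Schwartz assumption in Theorem \ref{CR} is only a convenience. If $\sigma(0)=1$ and $1-f$ jumps from one sign to the other, then $\kappa_1\to0$ and \eqref{wh} is only an upper bound. For one interval and a probability density $k$ with suitable exponential moments, the true order is in \cite[Theorem 1(iii)]{FTZ}. We do not determine it for general weights.

\appendix
\section{Two useful tools}\label{app}

\begin{lem}\label{fred} Let $m$ be a measure and $|L(x,y)|\leq p(x)q(y)$ with $\int pq\,\d|m|<\infty$. Then the series
\[
\det(I+Lm):=\sum_{n\geq0}\frac1{n!}\int\det[L(x_i,x_j)]_{i,j=1}^n\,\d m^{\otimes n}
\]
converges and obeys the product and commutation rules. If $L_n\to L$ pointwise under a common bound of this form, the determinants converge. If the limit is nonzero, the resolvent kernels converge pointwise and are bounded by $Cp(x)q(y)$.
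\end{lem}
\begin{proof} Pass to the bounded kernel $L(x,y)/(p(x)q(y))$ and the finite measure $pq\,m$. Then apply classical Fredholm theory, Hadamard's inequality and dominated convergence to the series for the determinant and for its first minor.
\end{proof}

For real $h\in L^2((1+|x|)\d x)$, Plancherel's theorem gives
\begin{equation}\label{doug}
[h]^2:=\int|x|h^2=\frac1{4\pi^2}\iint\frac{|\hat h(\lambda)-\hat h(\lambda')|^2}{(\lambda-\lambda')^2}\d\lambda\,\d\lambda'.
\end{equation}
Put $P_t(\lambda)=t/(\pi(1+t^2\lambda^2))$ and $\langle h\rangle_t:=\int\hat hP_t=\int h(x)\e^{-|x|/t}\d x$.

\begin{lem}\label{avg} \textnormal{(i)} $\int|\hat h-\langle h\rangle_t|^2P_t\to0$ as $t\to\infty$.

\textnormal{(ii)} If $0<d\leq1\leq B$ and $T_1,T_2\in[dt,Bt]$, then $\big|\int_{-T_1}^{T_2}h-\langle h\rangle_t\big|\leq C_B[h](1+|\ln d|)^{1/2}$. For fixed $h,d,B$ the left-hand side tends to $0$ as $t\to\infty$.
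\end{lem}
\begin{proof} The integral in (i) equals $\frac12\iint|\hat h(\lambda)-\hat h(\lambda')|^2P_t(\lambda)P_t(\lambda')$. The function $(\lambda-\lambda')^2P_t(\lambda)P_t(\lambda')$ is bounded and tends to zero almost everywhere, so \eqref{doug} and dominated convergence apply.

The bound in (ii) follows from Cauchy-Schwarz and $\int|1_{[-T_1,T_2]}-\e^{-|x|/t}|^2\frac{\d x}{|x|}\leq C_B(1+|\ln d|)$. The convergence is clear for compactly supported $h$, and follows in general by density.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} N. I. Akhiezer, A continuous analogue of some theorems on Toeplitz matrices, Ukrain. Mat. Zh. 16 (1964), 445--462.
\bibitem{BE} E. L. Basor and T. Ehrhardt, Asymptotics of determinants of Bessel operators, Comm. Math. Phys. 234 (2003), 491--516.
\bibitem{Bo} T. Bothner, A Riemann-Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.
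\bibitem{BJ} T. Bothner and A. Jaconelli, On Fredholm Pfaffians and Riemann-Hilbert problems, arXiv:2511.23362.
\bibitem{D} P. Deift, Applications of a commutation formula, Duke Math. J. 45 (1978), 267--310.
\bibitem{FTZ} W. FitzGerald, R. Tribe and O. Zaboronski, Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems, Ann. Probab. 50 (2022), arXiv:2107.14504.
\bibitem{I} I. A. Ibragimov, A theorem of Gabor Szeg\H{o}, Mat. Zametki 3 (1968), 693--702.
\bibitem{Ka} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, Duke Math. J. 21 (1954), 501--509.
\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H{o}, On the eigenvalues of certain Hermitian forms, J. Rational Mech. Anal. 2 (1953), 767--800.
\bibitem{R} E. M. Rains, Correlation functions for symmetrized increasing subsequences, arXiv:math/0006097.
\bibitem{TW} C. A. Tracy and H. Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, J. Stat. Phys. 92 (1998), 809--835.
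\bibitem{W} H. Widom, Asymptotic expansions for pseudodifferential operators on bounded domains, Lecture Notes in Math. 1152, Springer, 1985.
\end{thebibliography}
\end{document}
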